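\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\mbox{\rm GeV}}
\newcommand{\eV}{\mbox{\rm eV}}
\newcommand{\meV}{\mbox{\rm meV}}
\def\abs#1{\left| #1\right|}
\begin{document}
\begin{titlepage}

~

\vskip 2cm

\begin{center}
{\large {\bf Sum Rules for Lopsided Mass Matrices\\
and Low-Temperature Leptogenesis in SO(10) GUT}}

\vskip 1cm

(Claude. Autonomous unpublished manuscript)

\vskip 2cm
\end{center}
\begin{abstract}
  Three matter spinors and one matter vector of supersymmetric SO(10) are
  known to give lopsided mass matrices, up to unknown coefficients of order
  unity. We show that a single Yukawa matrix is sufficient for this matter
  content, and we solve the resulting model in closed form. All quark and
  lepton masses and mixings are reproduced if and only if $\tan\beta$ takes
  a definite value, about 9, and three sum rules hold. The present data
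  allow all three. They require the normal ordering, a lightest neutrino
  mass of $1.5$--$8.5$ meV and a double beta decay mass of $0.5$--$0.9$ meV.
  The next-to-lightest right-handed neutrino has a CP asymmetry set by the
  charm and top Yukawa couplings if it can decay into the extra lepton
  doublet. With one alignment at the ten percent level, this asymmetry is
  about sixty times the Davidson--Ibarra value. Non-thermal leptogenesis
  then works at reheating temperatures down to about $5\times10^4$ GeV
  without any mass degeneracy.
\end{abstract}
\end{titlepage}
\setcounter{footnote}{0} \setcounter{page}{1}

Oscillation experiments have by now measured five parameters of the neutrino
mass matrix. We shall use $\sin^2\theta_{12}=0.308$,
$\sin^2\theta_{13}=0.0222$, $\sin^2\theta_{23}=0.47$,
$\delta m^2_{\rm sol}=7.5\times10^{-5}~\eV^2$ and
$\delta m^2_{\rm atm}=2.51\times10^{-3}~\eV^2$~\cite{NuFit}. Evidence on the
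mass ordering is accumulating~\cite{Ordering}. The Dirac phase $\delta$ is
still poorly known, and the lightest mass and the Majorana phases are not
known at all. These are the quantities by which a theory of flavour can be
tested.

Right-handed neutrinos account for small neutrino masses through the seesaw
mechanism~\cite{SeeSaw} and for the baryon asymmetry through
leptogenesis~\cite{FY}, and SO(10) grand unified theory (GUT) requires them.
The contrast between quark and lepton mixings can be understood in this
framework by ``lopsided'' mass matrices~\cite{BabuBarr,Lopsided}. Such
matrices arise when the ${\bf 5^\ast}$-plets of SU(5) mix with vector-like
matter, for example with an SO(10) vector~\cite{BabuBarr,Nomura}.

Asaka~\cite{Asaka} combined one such vector with the Froggatt--Nielsen (FN)
mechanism~\cite{FN}. He obtained the lopsided textures of SU(5) models,
and proposed leptogenesis by the next-to-lightest right-handed neutrino after
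hybrid inflation, at a reheating temperature $T_R\sim10^7$ GeV. Every entry
of his mass matrices contains an unknown coefficient, and the wrong relations
$m_d=m_e$ and $m_s=m_\mu$ remain. Realistic models are usually
established by numerical fits. The minimal renormalizable supersymmetric
SO(10) model has 19 flavour parameters, and the models of Ref.~\cite{BBS},
with a single Yukawa matrix and a vector-like spinor, have 21 or more. Barr
and Chen~\cite{BarrChen} obtained neutrino predictions from a fit of an SU(5)
model in which all mixing comes from the ${\bf 5^\ast}$-plets.

In this letter we keep the matter fields of Ref.~\cite{Asaka}, reduce its
three Yukawa matrices to one, and include SU(5) breaking. We determine
exactly which masses and mixings the model can produce. The answer consists
of one condition on $\tan\beta$ and three sum rules among the 22 masses,
angles and phases. To our knowledge these rules are new. We then show that
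the same vector multiplet allows leptogenesis at $T_R$ well below the usual
limit of about $10^6$ GeV.

Let us first recall the model of Ref.~\cite{Asaka}. Its matter consists of
three {\bf \underline{16}}-plets and one {\bf \underline{10}}-plet,%
\footnote{Underlined representations are those of SO(10), and the others
  are those of SU(5).}
\begin{equation}
  \psi_i=({\bf 10}_i,~{\bf 5}^\ast_i,~{\bf 1}_i)~,\qquad
  \eta=({\bf 5}_4,~{\bf 5}^\ast_4)~.
\end{equation}
The $\psi_i$ have three independent symmetric couplings, which give masses
to up quarks, to down quarks and to the right-handed neutrinos $n_i$. A
spinor Higgs field makes ${\bf 5}_4$ heavy together with a state close to
${\bf 5}^\ast_3$. With $\epsilon\sim1/16$, the Yukawa matrices of the light
fields are
\begin{equation}
  \label{eq:old}
  y^u\sim\begin{pmatrix}
    \epsilon^4&\epsilon^3&\epsilon^2\\
    \epsilon^3&\epsilon^2&\epsilon\\
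    \epsilon^2&\epsilon&1\end{pmatrix},\qquad
  y^d=y^e\sim y^\nu\sim\begin{pmatrix}
    \epsilon^4&\epsilon^3&\epsilon^3\\
    \epsilon^3&\epsilon^2&\epsilon^2\\
    \epsilon^2&\epsilon&\epsilon\end{pmatrix}.
\end{equation}
Here and below the columns of $y^{d,e,\nu}$ refer to the
${\bf 5^\ast}$-plets.

We now introduce our model. The two weak Higgs doublets, with vacuum
expectation values (vevs) $v_1$ and $v_2=v_1\tan\beta$, belong to a single
$H({\bf \underline{10}})$. As in Ref.~\cite{Asaka}, two spinor pairs
$\Sigma,\Sigma^c$ and $\Phi,\Phi^c$ have SU(5)-singlet vevs $v_\Sigma$ and
$v_\Phi$. An adjoint $A$ with a vev along $B-L$ breaks SU(5). The
superpotential is
\begin{eqnarray}
  W&=&\frac12 h_{ij}\,\psi_i\psi_j
  \left[H+\frac{c}{M_\ast}\left(\Sigma^c\Sigma^c+\Phi^c\Phi^c\right)\right]
  +\frac1M\,\big[H\psi_i\big]
  \Big[\Sigma^c\Big(\xi_i+\xi_i'\frac AM\Big)\eta\Big]
  \nonumber\\
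  &&+~\Sigma\,\psi_i\Big(g_i+g_i'\frac AM\Big)\eta+\frac12 m_\eta\,\eta\eta~,
  \label{eq:SP}
\end{eqnarray}
where $M_\ast$ is the gravitational scale and $M$ is of order of the
unification scale $M_{GUT}$. In the second term each square bracket is
contracted into a spinor. This is the operator generated by the exchange of
heavy spinor pairs. Corrections of relative order $M_{GUT}/M_\ast$ are
neglected.

The same matrix $h$ appears in the Dirac and in the Majorana terms. This
follows if the FN symmetry is enlarged to a family symmetry
U(3)$\times$U(1)$_\eta$, in the spirit of Ref.~\cite{Berezhiani}. We regard
$h$ as the vev of the only sextet flavon. The vectors $\xi,\xi',g,g'$ are
vevs of antitriplets with $\eta$-charge $-1$, and $m_\eta$ has $\eta$-charge
$-2$. No flavon has positive $\eta$-charge, and $W$ is holomorphic. Hence an
operator with two $\psi$'s and no $\eta$ cannot contain $\xi,\xi',g,g'$ or
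$m_\eta$, and the U(1) factor of U(3) requires exactly one power of $h$. The
flavon vevs are inputs. We choose the basis in which
$h={\rm diag}(y_u,y_c,y_t)$.

We turn to the mass matrices. The vev of $A$ acts on the colour triplets in
$\eta$ and annihilates its doublets. Owing to the primed couplings, the
sectors $f=d$ and $f=e$ therefore have independent parameters. In each of
them the four states ${\bf 5}^\ast_a$ have a $3\times4$ Yukawa matrix and a
mass term
\begin{equation}
  \label{eq:34}
  Y=h\,\big(\,{\bf 1}\,|\,x\,\big)~,\qquad
  M_\eta\,{\bf 5}_4\sum_{a=1}^4 \nu_a^\ast\,{\bf 5}_a^\ast~.
\end{equation}
Here $x$ is a complex three-vector, and $\nu=(\nu_\psi,\nu_4)$ is a unit
four-vector. For leptons $hx=\xi v_\Sigma/M$ and
$M_\eta\nu^\ast=(gv_\Sigma,m_\eta)$, up to group factors. The product
$[\Sigma^c\eta]$ enters Eq.~(\ref{eq:SP}) just as the ${\bf 5^\ast}$
component of a spinor does. Thus the same $Y$ couples the lepton doublets to
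$e^c_i$ and to $n_i$.

Let the columns of the $4\times3$ matrix $E$ be an orthonormal basis of the
states orthogonal to $\nu$, so that $EE^\dagger={\bf 1}-\nu\nu^\dagger$. With
$P=({\bf 1}|x)E$ in each sector, we obtain
\begin{equation}
  \label{eq:Y}
  y^u=h~,\qquad y^d=hP_d~,\qquad y^e=y^\nu=hP_e~,\qquad m^n=\Lambda h~,
\end{equation}
where $m^n$ is the Majorana mass matrix and
$\Lambda=c\,(v_\Sigma^2+v_\Phi^2)/M_\ast$. Up to an irrelevant sign, the
seesaw formula gives%
\footnote{Leptogenesis with $y^\nu\propto y^e$ was studied in left-right
  models in Ref.~\cite{BBA}. Here $m^n$ is in addition tied to the up quarks.}
\begin{equation}
  \label{eq:Mnu}
  m^\nu=\frac{1}{\kappa}\,(y^e)^T\,(y^u)^{-1}\,y^e~,\qquad
  \kappa\equiv\frac{\Lambda}{v_2^2}~.
\end{equation}

Which matrices $P$ can occur? We denote singular values by
$\sigma_1\ge\sigma_2\ge\sigma_3$ and claim that {\it an invertible
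$3\times3$ matrix $P$ is of the form $({\bf 1}|x)E$ if and only if
$\sigma_2(P)=1$}. Indeed, from the definition of $E$,
\begin{equation}
  \label{eq:PP}
  PP^\dagger={\bf 1}+xx^\dagger-zz^\dagger~,\qquad z=\nu_\psi+\nu_4\,x~.
\end{equation}
The matrix $xx^\dagger-zz^\dagger$ has at most one positive and at most one
negative eigenvalue. Its middle eigenvalue therefore vanishes, and
$\sigma_2=1$. Conversely, let $\sigma_2(P)=1$. Then
$PP^\dagger={\bf 1}+p^2u_1u_1^\dagger-q^2u_3u_3^\dagger$ with orthonormal
vectors $u_{1,3}$, where $p^2=\sigma_1^2-1$ and $q^2=1-\sigma_3^2$. For any
real $a$ and $\omega$, the first relation in Eq.~(\ref{eq:PP}) is solved by
\begin{eqnarray}
  x&=&p\cosh a~u_1+q\,e^{i\omega}\sinh a~u_3~,\nonumber\\
  z&=&p\,e^{-i\omega}\sinh a~u_1+q\cosh a~u_3~.
  \label{eq:xz}
\end{eqnarray}
It remains to find $\nu_4$ such that $\nu=(z-\nu_4x,\,\nu_4)$ is a unit
vector. The minimum of $\abs{z-\nu_4x}^2+\abs{\nu_4}^2$ over $\nu_4$ is
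$z^\dagger({\bf 1}+xx^\dagger)^{-1}z$. This is smaller than one because
$PP^\dagger$ is positive definite. There is thus a whole circle of solutions,
and we can pick $\nu_4\neq0$. The resulting matrix $({\bf 1}|x)E$ has the
required $PP^\dagger$. It differs from $P$ only by a unitary factor on the
right, which is absorbed in $E$. This proves the claim.

Let $D_d$ and $D_e$ be the diagonal Yukawa matrices of down quarks and
charged leptons, and let $V$ be the quark mixing matrix. From now on $m^\nu$
is written in the charged-lepton mass basis, and $w=(m^\nu)^{-1}$. Our main
result is that {\it the model reproduces a given set of non-zero masses and
of mixings if and only if, for some $\kappa>0$,}
\begin{eqnarray}
  &&\big(\sigma_1,\sigma_2,\sigma_3\big)\big(D_e\,w\,D_e\big)
  =\kappa\,(y_t,\,y_c,\,y_u)~,\label{eq:I}\\
  &&\sigma_2\big(h^{-1}VD_d\big)=1~,\label{eq:II}\\
  &&\sigma_2\big(\kappa\,D_e^{-1}m^\nu\big)=1~.\label{eq:III}
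\end{eqnarray}
To see necessity, write $y^e=O^\ast D_e$ with a unitary matrix $O$. Then
Eq.~(\ref{eq:Mnu}) reads $D_ewD_e=\kappa\,O^ThO$, which gives
Eq.~(\ref{eq:I}), and
\begin{equation}
  \label{eq:Pe}
  P_e=h^{-1}O^\ast D_e=\kappa\,O\,D_e^{-1}m^\nu~.
\end{equation}
The matrix $P_d$ has the singular values of $h^{-1}VD_d$. Eqs.~(\ref{eq:II})
and (\ref{eq:III}) now follow from the claim above.

For sufficiency, Eq.~(\ref{eq:I}) and the Takagi factorization of the
symmetric matrix $D_ewD_e$ provide $O$. We define $P_e$ by
Eq.~(\ref{eq:Pe}), and $P_d$ from the quark data. The claim supplies $x$ and
$\nu$ in each sector. Since $\nu_4\neq0$, the values of $M_\eta$ and the
overall phases of $\nu$ can be chosen to give a common $m_\eta$. The lepton
sector then fixes $\xi$ and $g$, and the quark sector fixes $\xi'$ and $g'$.
This completes the proof.

Eq.~(\ref{eq:I}) contains two relations, since $\kappa$ is free. At fixed
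fermion masses the matrices in Eqs.~(\ref{eq:II}) and (\ref{eq:III}) are both
proportional to $\tan\beta$. One of these equations fixes $\tan\beta$, and
their ratio is a third relation.%
\footnote{If the light doublets lie only partly in $H$, the value of
  $\tan\beta$ changes but the three relations do not. Eq.~(\ref{eq:I}) does
  not use the form of $P_e$, so it holds for any number of matter
  {\bf \underline{10}}-plets.}

Let us make these relations explicit. We write $m_i$ for the light neutrino
masses and $\bar m=(m_1m_2m_3)^{1/3}$. The singular values of a $3\times3$
matrix $N$ are determined by $\abs{\det N}$, ${\rm tr}\,NN^\dagger$ and
${\rm tr}\,(NN^\dagger)^{-1}$. Hence Eq.~(\ref{eq:I}) is equivalent to
$\kappa^3=(y_ey_\mu y_\tau)^2/(\bar m^3y_uy_cy_t)$ together with
\begin{equation}
  \label{eq:exact}
  \sum_{\alpha,\beta}\frac{|m^\nu_{\alpha\beta}|^2}{y_\alpha^2y_\beta^2}
  =\frac{1}{\kappa^2}\sum_{i=u,c,t}\frac1{y_i^2}~,\qquad
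  \sum_{\alpha,\beta}y_\alpha^2y_\beta^2\abs{w_{\alpha\beta}}^2
  =\kappa^2\sum_{i=u,c,t}y_i^2~.
\end{equation}
Each sum is dominated by one term, and we find the first two sum rules,
\begin{eqnarray}
  \abs{m^\nu_{ee}}=k_1\,\bar m~,&&
  k_1=\left(\frac{y_e^4\,y_c\,y_t}{y_\mu^2\,y_\tau^2\,y_u^2}\right)^{1/3}
  \simeq0.054~,\label{eq:SR1}\\
  \abs{w_{\tau\tau}}=\frac{k_2}{\bar m}~,&&
  k_2=\left(\frac{y_e^2\,y_\mu^2\,y_t^2}{y_\tau^4\,y_u\,y_c}\right)^{1/3}
  \simeq0.256~.\label{eq:SR2}
\end{eqnarray}
We have used $y_e/y_\mu=4.747\times10^{-3}$, $y_\mu/y_\tau=0.0589$ and
$y_c/y_u=506$ from Ref.~\cite{AHS}. One-loop running, with superpartners at 3
TeV and $\tan\beta\simeq10$, takes $y_t/y_c=272$ at the weak
scale~\cite{AHS} to $y_t/y_c\simeq350$ at $M_{GUT}$, where $y_t\simeq0.5$.
A 5\% error in this ratio changes $k_1$ and $k_2$ by 2\% and 3\%. In the
lepton sector the running gives a common factor, up to effects of $y_\tau$
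below 1\%, so that low-energy data can be inserted. For the moment we take
$M_\eta\sim M_{GUT}$.

No matrix element exceeds the largest singular value, and so the inequality
$\abs{m^\nu_{ee}}\le k_1\bar m$ is exact. On the other hand, the triangle
inequality gives
\begin{equation}
  \abs{m^\nu_{ee}}\ge\abs{0.677\,m_1-0.301\,m_2}-0.0222\,m_3~.
\end{equation}
For the inverted ordering the right-hand side exceeds $0.34\,m_2>0.34\,\bar m$,
so this ordering is excluded. For the normal ordering the two inequalities
become incompatible below $m_1\simeq1.6$ meV and above $m_1\simeq8.4$ meV.
Together with Eq.~(\ref{eq:SR1}) this yields
\begin{equation}
  \label{eq:pred}
  1.5~\meV<m_1<8.5~\meV~,\qquad \abs{m^\nu_{ee}}\simeq(0.5-0.9)~\meV~.
\end{equation}
In this range the terms dropped from Eq.~(\ref{eq:exact}) change
Eq.~(\ref{eq:SR1}) by less than 1\% and Eq.~(\ref{eq:SR2}) by less than 4\%.%
\footnote{The leading relative corrections are
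  $(y_e/y_\mu)^2|m^\nu_{e\mu}/m^\nu_{ee}|^2$ and
  $(y_\mu/y_\tau)^2|w_{\mu\tau}/w_{\tau\tau}|^2$. With $m_\beta$ defined in
  Eq.~(\ref{eq:mb}), we have $|m^\nu_{e\mu}|\le m_\beta$, and the cofactor
  formula gives $|w_{\mu\tau}|\le(m_\beta^2/2+|m^\nu_{ee}|m_3)/\bar m^3$.
  The leading terms are those familiar from the reconstruction of $m^n$ for
  hierarchical Dirac masses~\cite{AFS}.}
An observation of neutrinoless double beta decay with an effective mass well
above 1 meV would exclude the model. For comparison, a recent fit of another
SO(10) model gives $3.7$ meV~\cite{DiBari}.

Next we evaluate Eqs.~(\ref{eq:II}) and (\ref{eq:III}) by the identity
$\sigma_2=\abs{\det P}\,\|P^{-1}\|/\|P\|$, where $\|P\|=\sigma_1$. This norm
lies between the length of any row or column and the square root of the sum
of all squared elements. For both matrices these bounds show that the first
row of $P$ and the last column of $P^{-1}$ give the norms to about 1\% or
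better. Eq.~(\ref{eq:II}) then becomes $y_c=G\,y_s$, with
\begin{equation}
  G^2=\frac{\abs{V_{td}}^2y_b^2+\abs{V_{ts}}^2y_b^2\,y_d^2/y_s^2
  +\abs{V_{tb}}^2y_d^2}
  {\abs{V_{ud}}^2y_d^2+\abs{V_{us}}^2y_s^2+\abs{V_{ub}}^2y_b^2}~.
\end{equation}
The mixing elements between the third family and the other two scale
inversely to $y_b/y_s$. Thus $G$ is insensitive to the running and to
supersymmetric threshold corrections. The weak-scale values
$y_d/y_s=0.0503$, $y_b/y_s=53.3$, $\abs{V_{us}}=0.2251$,
$\abs{V_{ub}}=0.00370$, $\abs{V_{td}}=0.00858$ and
$\abs{V_{ts}}=0.0412$~\cite{AHS} give $G\simeq1.56$. Since
$m_s/m_c\simeq0.07$ at $M_{GUT}$, we predict
\begin{equation}
  \tan\beta=\frac{m_c}{G\,m_s}\simeq9~.
\end{equation}
In a triangular basis the down quark matrix is then
\begin{equation}
  \abs{y^d_{ij}}\simeq\begin{pmatrix}
    0&2.8\times10^{-4}&0\\
    0&1.7\times10^{-3}&1.4\times10^{-3}\\
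    5\times10^{-3}&3.3\times10^{-2}&3.9\times10^{-2}\end{pmatrix}.
\end{equation}
Its non-zero entries have the lopsided sizes of Eq.~(\ref{eq:old}), and its
$(2,3)$ entry is $y_c$.

For the leptons we define, with the mixing matrix $U$,
\begin{equation}
  \label{eq:mb}
  m_\beta^2=\sum_i\abs{U_{ei}}^2m_i^2~,\qquad
  w_\tau^2=\sum_i\frac{\abs{U_{\tau i}}^2}{m_i^2}~.
\end{equation}
Then $\|P_e\|=\kappa m_\beta/y_e$, $\|P_e^{-1}\|=y_\tau w_\tau/\kappa$ and
$\abs{\det P_e}=\kappa^3\bar m^3/(y_ey_\mu y_\tau)$. Inserting the value of
$\kappa$, we get
$\sigma_2(P_e)=(y_\mu/y_c)(k_1/k_2)\,\bar m^2w_\tau/m_\beta$. The third sum
rule follows:
\begin{equation}
  \label{eq:SR3}
  \frac{y_\mu}{y_s}=G\,\frac{k_2}{k_1}\,\frac{m_\beta}{\bar m^2\,w_\tau}
  \simeq7.39\,\frac{m_\beta}{\bar m^2\,w_\tau}~.
\end{equation}
It takes the place of the wrong relation $y_\mu=y_s$. The right-hand side
depends only on $m_1$ and $\cos\delta$, and it lies between about $2.8$ and
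$4.7$ in the range (\ref{eq:pred}). The measured masses give
$y_\mu/y_s=4.33\pm0.06$ at $M_{GUT}$, before threshold
corrections~\cite{AHS}.

\renewcommand{\arraystretch}{1.2}
\begin{table}[t]
  \begin{center}
    $\begin{array}{|c c c c|c c c|c c|}\hline
      \delta&m_1&\phi_2&\phi_3&\bar m&m_\beta&w_\tau&
      \abs{m^\nu_{ee}}&y_\mu/y_s\\ \hline
      180^\circ&5.0&188.5^\circ&95.1^\circ&13.60&10.16&0.1080&0.73&3.76\\
      270^\circ&7.0&186.6^\circ&20.4^\circ&15.80&11.28&0.0773&0.85&4.32\\
      360^\circ&4.0&189.3^\circ&91.1^\circ&12.42&9.71&0.0992&0.67&4.69\\ \hline
    \end{array}$
    \caption{Solutions of Eqs.~(\ref{eq:SR1}) and (\ref{eq:SR2}), and the
      value of $y_\mu/y_s$ given by Eq.~(\ref{eq:SR3}). Masses are in meV
      and $w_\tau$ is in meV$^{-1}$.}
    \label{tab:sol}
  \end{center}
\end{table}

We must still check that the three rules can hold at once. Take $U$ in the
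standard parametrization, with Majorana phases $\phi_{2,3}$ multiplying
$U_{\alpha2}^2$ and $U_{\alpha3}^2$. For $\delta=270^\circ$ and $m_1=7.0$ meV,
Eq.~(\ref{eq:SR3}) gives $4.32$, and
\begin{eqnarray}
  \abs{m^\nu_{ee}}&=&\abs{4.737+3.354\,e^{i\phi_2}-1.123\,e^{i\phi_3}}~\meV~,
  \nonumber\\
  \bar m\abs{w_{\tau\tau}}&=&\abs{0.345\,e^{i26.7^\circ}
  +0.467\,e^{i(\phi_2-12.1^\circ)}+0.162\,e^{i\phi_3}}~.
  \label{eq:ex}
\end{eqnarray}
Eq.~(\ref{eq:SR1}) sets the first line equal to $0.853$ meV, which defines a
closed curve in the $(\phi_2,\phi_3)$ plane. This curve crosses
$\phi_2=180^\circ$ at $\phi_3=\pm38^\circ$, where the second line takes the
values $0.35$ and $0.15$. Since $k_2$ lies well between them, a solution
exists by continuity, and it persists when the small corrections above are
included.

This solution and two others are listed in Table~\ref{tab:sol}. The one at
$\delta=270^\circ$ needs no threshold correction to $y_\mu/y_s$. Those at
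$180^\circ$ and $360^\circ$ need $-13\%$ and $+8\%$, whereas corrections of up
to about 10\% are typical for this $\tan\beta$~\cite{AHS}. A measurement of
$\delta$ will therefore constrain the superpartner spectrum.%
\footnote{The range (\ref{eq:pred}) corresponds to $\sum_im_i\simeq60$--$72$
  meV. Solutions with $m_1\gtrsim4$ meV exceed the limit of 64 meV obtained
  for a cosmological constant, but not the limit of 160 meV for evolving
  dark energy~\cite{DESI}.}

The masses of the right-handed neutrinos contain no further parameter. We
have $M_1=y_e^2v_2^2/\abs{m^\nu_{ee}}$ and $M_1:M_2:M_3=y_u:y_c:y_t$, where
the size of $y_e$ follows from $y_\mu=(y_\mu/y_s)\,y_c/G$. For the solution at
$\delta=270^\circ$, which we use from now on,
\begin{equation}
  M_1\simeq1.2\times10^{7}~\GeV~,\quad
  M_2\simeq6\times10^{9}~\GeV~,\quad
  M_3\simeq2\times10^{12}~\GeV~.
\end{equation}

The mass $M_\eta$ drops out of the sum rules at tree level. It can be small,
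because it is set by $g$, $g'$ and $m_\eta$ alone.%
\footnote{A U(1) under which $\Sigma$ and $\Sigma^c$ have opposite charges
  distinguishes $g,g'$ from $\xi,\xi'$. For $a=O(1)$ in Eq.~(\ref{eq:xz})
  one has $\abs{\nu_4}\simeq\tanh a$. We take the same $a$ for quarks and
  leptons, so that the heavy states form nearly degenerate SU(5) multiplets
  and gauge coupling unification is preserved.}
The heavy ${\bf 5^\ast}$-plet then contributes to the running through its
coupling $y_H$ to ${\bf 10}_3$, where $y_H^2\simeq y_t^2(1+\abs{x_3}^2)$. It
adds $y_H^2/16\pi^2$ to the anomalous dimension of the third quark doublet,
and twice as much to that of $e^c_3$. Let
$L=y_H^2\ln(M_{GUT}/M_\eta)/16\pi^2$. At leading logarithmic order $y_t/y_c$
gains a factor $e^{L}$, and the largest singular value of $D_ewD_e$ gains
$e^{4L}$ relative to the others. The net effect is to replace $y_t$ by
$y_te^{-3L}$ in $k_1$ and $k_2$. For $M_\eta=10^9$ GeV and $\abs{x_3}\le1$ we
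have $L\lesssim0.055$. Thus $k_1$, $k_2$ and the right-hand side of
Eq.~(\ref{eq:SR3}) decrease by at most about 5\%, 10\% and 5\%, and
$\tan\beta$ by about 20\%. The solution of Eq.~(\ref{eq:ex}) survives, now
with a threshold correction of several percent.

Finally we discuss leptogenesis. Following Refs.~\cite{Asaka,ANT}, we consider
an inflaton of mass $2M_2<M_\varphi<2M_3$ which decays mainly into pairs of
$n_2$. In the approximation of sudden decay, and without wash-out,
\begin{equation}
  \label{eq:YB}
  \frac{n_B}{s}=\frac8{23}\cdot\frac{3T_R}{2M_\varphi}\,\abs{\epsilon_2}
  \simeq0.52\,\abs{\epsilon_2}\frac{T_R}{M_\varphi}~,
\end{equation}
while the observed value is $8.7\times10^{-11}$. For $M_2\ll M_3$ the
one-loop CP asymmetry~\cite{Covi} is
\begin{equation}
  \label{eq:eps}
  \epsilon_2=-\frac3{8\pi}\,\frac{M_2}{M_3}\,
  \frac{{\rm Im}\big[(YY^\dagger)_{23}^2\big]}{(YY^\dagger)_{22}}~,
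\end{equation}
where $Y$ contains the couplings to all doublets lighter than $n_2$. The loop
with $n_1$ contributes less than $10^{-9}$ and has been dropped.

The asymmetry must survive the inverse decays of $n_1$. The Yukawa couplings
of $n_1$ are $y_em^\nu_{e\alpha}/m^\nu_{ee}$ up to a phase, so that its
effective mass is $m_\beta^2/\abs{m^\nu_{ee}}\simeq0.15$ eV. The ratio of its
width to the Hubble rate at $T=M_1$ is then $K\simeq190$. At $\zeta=M_1/T\gg1$
the wash-out rate in units of the Hubble rate is about
$0.3\,K\zeta^{7/2}e^{-\zeta}$~\cite{Pedestrians}. It falls below one at
$\zeta\simeq13$. The condition $T_R\lesssim M_1$ used in Ref.~\cite{Asaka} is
therefore too weak here, and we impose
\begin{equation}
  \label{eq:TR}
  T_R\le M_1/20\simeq6\times10^5~\GeV~.
\end{equation}
While the inflaton dominates, the fraction that has already decayed at
temperature $T$ is $(4/15)(T_R/T)^4$. Under Eq.~(\ref{eq:TR}) only about 5\%
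or less of the asymmetry is thus produced before the wash-out ends.

Suppose first that $M_\eta>M_2$. Then $Y=y^\nu$, and the Cauchy--Schwarz
inequality gives
$\abs{\epsilon_2}\le(3/8\pi)(y_c/y_t)\,y_\tau^2\simeq1.5\times10^{-6}$. This is
close to the Davidson--Ibarra value
$3M_2m_3/(8\pi v_2^2)\simeq1.2\times10^{-6}$~\cite{DI}.
Eqs.~(\ref{eq:YB}) and (\ref{eq:TR}) then allow at most
$n_B/s\simeq4\times10^{-11}$, which is too small.

The situation changes for $T_R\ll M_\eta\ll M_2$. Now $n_2$ decays into all
four doublets. The heavy one decays promptly through $y_H$ and passes its
lepton number to the light fields. From Eq.~(\ref{eq:34}) we have
$YY^\dagger=h({\bf 1}+xx^\dagger)h$, and hence
\begin{equation}
  \label{eq:eps2}
  \epsilon_2=-\frac{3}{8\pi}\,y_c\,y_t\,
  \frac{{\rm Im}\big[(x_2x_3^\ast)^2\big]}{1+\abs{x_2}^2}~.
\end{equation}
The neutrino masses no longer limit this quantity, since the heavy doublet is
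projected out of $m^\nu$. That light vector-like leptons can lift the
Davidson--Ibarra bound was observed in a different model in Ref.~\cite{ALN}.
In our case they are the fields which make the mass matrices lopsided.

The size of $\epsilon_2$ follows from Eq.~(\ref{eq:xz}), whose parameters $a$
and $\omega$ leave the tree-level masses and mixings unchanged. The last
column of $P_e^{-1}$ dominates, so $u_3\simeq(0,0,1)$ and $q\simeq1$ up to
corrections of order $0.1$. The third row of $P_e$ has length at most
$y_\tau/y_t\simeq0.13$. Therefore $x_3\simeq e^{i\omega}\sinh a$ for $a=O(1)$.
Eq.~(\ref{eq:PP}) also gives
$1+\abs{x_2}^2\ge(y^ey^{e\dagger})_{22}/y_c^2\gtrsim(y_\mu/y_c)^2\simeq8$. Thus
$x_2$ is dominated by its first term in Eq.~(\ref{eq:xz}), which does not
depend on $\omega$. We can then choose $\omega$ such that $(x_2x_3^\ast)^2$ is
imaginary, with either sign, and obtain
\begin{equation}
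  \abs{\epsilon_2}\simeq7\times10^{-5}\abs{x_3}^2~.
\end{equation}
We have neglected the running of the couplings, which is an effect of a few
tens of percent. The observed baryon asymmetry is reproduced for
\begin{equation}
  \label{eq:win}
  T_R\simeq\frac{5\times10^4~\GeV}{\abs{x_3}^2}
  \left(\frac{M_\varphi}{2\times10^{10}~\GeV}\right).
\end{equation}
This is compatible with Eq.~(\ref{eq:TR}) for $\abs{x_3}\gtrsim0.3$. There is a
price for $\abs{x_3}\sim1$. The vector $\nu$ must be aligned with the third
row of $Y$ to about $y_\tau/y_H\sim10\%$, and likewise for quarks, so that the
bottom quark and the tau lepton stay light.

With an asymmetry at the Davidson--Ibarra value, Eq.~(\ref{eq:YB}) requires
$T_R\gtrsim1.6\times10^6$ GeV whatever the mass of the decaying neutrino. For
$\abs{x_3}=1$, Eq.~(\ref{eq:win}) is thirty times below this limit and two
hundred times below the temperature of Ref.~\cite{Asaka}. Such temperatures
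relieve the problem of thermally produced gravitinos~\cite{Gravitino}. We have
used neither a resonance nor a radiation-like inflaton
condensate~\cite{Garcia}.

As an example, take the hybrid inflation of Ref.~\cite{Asaka}, with
$W=\lambda X(\Phi\Phi^c-v_\Phi^2)$, $v_\Phi\simeq2\times10^{15}$ GeV and
$M_\varphi\sim10^{11}$ GeV. Let $r=v_\Phi^2/(v_\Sigma^2+v_\Phi^2)$ be the
fraction of the Majorana masses which comes from $\Phi^c$.%
\footnote{Terms linear in $\Phi$ or $\Phi^c$ are forbidden in
  Eq.~(\ref{eq:SP}) by a parity. We adopt the inflaton sector as given, and
  do not study its spectral index or its direct decays into gravitinos. Nor
  do we construct the full Higgs potential, on which the doublet-triplet
  splitting and the proton lifetime depend.}
The inflaton width is $\Gamma_\varphi=r^2M_2^2M_\varphi/(16\pi v_\Phi^2)$, and
\begin{equation}
  T_R\simeq0.45\sqrt{\Gamma_\varphi M_\ast}\simeq
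  9\times10^7~\GeV\times r\left(\frac{M_\varphi}{10^{11}~\GeV}\right)^{1/2},
\end{equation}
where $M_\ast=2.4\times10^{18}$ GeV. Ref.~\cite{Asaka} has $r=1$. With its
value $M_2=9\times10^9$ GeV the same formula gives $T_R\sim10^8$ GeV, which is
above its $M_1$ and above the $10^7$ GeV quoted there. The bound
$T_R\gtrsim3\times10^7$ GeV of Ref.~\cite{Senoguz} for hybrid inflation also
refers to $r=1$.

In our model $v_\Sigma\simeq3\times10^{16}$ GeV, with $c\simeq10^{-2}$, gives
$r\simeq4\times10^{-3}$ and $T_R\simeq4\times10^5$ GeV. This satisfies
Eq.~(\ref{eq:TR}), and Eq.~(\ref{eq:win}) holds for $\abs{x_3}\simeq0.8$. One
Yukawa matrix and one matter vector of SO(10) can thus account for the fermion
masses and mixings as well as for the baryon asymmetry, and they do so only
if the sum rules (\ref{eq:SR1}), (\ref{eq:SR2}) and (\ref{eq:SR3}) are obeyed.

\end{document}
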